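\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hol}{\operatorname{Hol}}

\begin{document}

\title{A short proof of the Balaji--Koll\'ar restriction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

By the theorem of Mehta and Ramanathan \cite{meh-ram}, a stable sheaf on a
polarized surface $(X,H)$ stays stable on a general curve in $|mH|$ once $m$
is large. Several effective versions are known. This note is about the last
one in the following list, whose bound involves nothing but the rank.

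\begin{say}[Known bounds]\label{known}
Throughout, $X$ is a normal projective surface over an algebraically closed
field $k$, the linear system $|H|$ is ample and has no base points, and $E$ is
a slope stable reflexive sheaf of rank $r$ on $X$.
\begin{enumerate}
\item \cite{fle, lan2} For very ample $H$, a bound of order $r^2(H^2)$ gives
semistability on the general member of $|mH|$.
\item \cite{bog, lan} A bound involving the discriminant of $E$ gives stability
on every smooth member. There is a bound of the same kind \cite{bal-par} for
preserving the holonomy group of \cite{bk-hol}.
\item \cite[Thms.2--3]{bk} If $E$ is semistable on the general member of $|H|$,
then it is stable on the general member of $|mH|$ for $m\geq \frac12r^2+4$.
In characteristic 0, with polystable in place of semistable, the holonomy
group is preserved for $m\geq 2r^2+3$.
\end{enumerate}
\end{say}

We give a simpler proof of the stability theorem in (\ref{known}.3). It works
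in every characteristic and gives a smaller bound.

\begin{thm}\label{main.thm}
With $X$, $|H|$ and $E$ as in (\ref{known}), assume that $E$ is semistable on
the general member of $|H|$. If $m\geq \lfloor r^2/4\rfloor+3$, then $E$ is
stable on the general member of $|mH|$.
\end{thm}

We keep three ideas of Balaji and Koll\'ar: to degenerate to a union of $m$
members of $|H|$, to record a destabilizing subsheaf by its fiber at one point,
and to compare two curves through a general point. They go on to form a
relative Quot scheme over the family of all triangles, embed it using
Grassmannians, and intersect its fibers inductively.

None of these constructions is needed here. In the spirit of \cite{meh-ram},
we take one destabilizing subsheaf on one generic curve and ask for its field
of definition. After an elementary transformation the subsheaf becomes a term
of a Harder--Narasimhan filtration, so it is defined over any field over which
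its fiber is. The fiber involves at most $r^2/4$ parameters, hence two
components of the curve are independent of it. At their intersection point we
find a subsheaf that destabilizes $E$.

Two further results follow from the same argument; neither is used for
Theorem~\ref{main.thm}. The first is the linear bound for stability that was
expected in \cite{bk}.

\begin{thm}\label{linear.thm}
Theorem \ref{main.thm} holds for all $m\geq r+2$.
\end{thm}

For the second, call the reflexive hull of
$E^{\otimes a}\otimes (E^*)^{\otimes b}$ a {\it tensor sheaf.}

\begin{thm}\label{hol.thm}
In the situation of Theorem \ref{main.thm}, let $k$ have characteristic $0$ and
let $m\geq r^2+2$. For each tensor sheaf $T$ of degree $0$, the restriction
$H^0(X,T)\to H^0(D_m,T|_{D_m})$ is bijective for general $D_m\in |mH|$.
Consequently $E$ and $E|_{D_m}$ have the same holonomy group for very general
$D_m$.
\end{thm}

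Very general means outside countably many proper closed subsets. This is how we
read the word ``general'' in \cite[Thm.3]{bk}, since it is what the
semicontinuity result \cite[\S 1]{bk-hol} invoked there provides. We do not
claim that the holonomy groups agree on a Zariski open set.

The bound $r+2$ is sharp for $r=2$, and we show at the end that no constant
works for all ranks. This leaves the following.

\begin{ques}\label{main.ques}
Let $m(r)$ be the best bound that can replace $r+2$ in
Theorem~\ref{linear.thm}. Does $m(r)$ grow linearly with $r$?
\end{ques}

\subsection*{Proofs of the Theorems}{\ }

We use two standard facts about sheaves on projective schemes.
Harder--Narasimhan filtrations commute with all field extensions, separable or
not \cite[1.3.7]{huy-leh}. Semistability and geometric stability are open in
flat families \cite[2.3.1]{huy-leh}.

We may assume that the general member of $|H|$ is integral; see
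(\ref{bertini.rem}). Fix an algebraically closed field $\Omega$ of infinite
transcendence degree over $k$. We work over $\Omega$, and all fields lie
between $k$ and $\Omega$. The sheaf $E$ remains stable over $\Omega$, since a
destabilizing subsheaf could be specialized to $k$.

\begin{defn}\label{gon.defn}
Identify $|H|$ with $\PP^N$. Curves $C_i=(1{:}t_i)\in |H|$, where
$t_i\in\Omega^N$, are {\it generic over} a field $K$ if all their coordinates
together are algebraically independent over $K$. Since $|H|$ has no base
points, such curves contain no point that is algebraic over $K$.

Fix $C_1,\dots,C_m$ generic over $k$. We call $D:=C_1+\cdots+C_m$ the
{\it generic $m$-gon} and the $C_i$ its {\it sides.} By the previous remark, the
sides lie in the smooth locus of $X$, no three of them meet, and $C_i$ and
$C_j$ are both smooth along the finite scheme $Z_{ij}:=C_i\cap C_j$.

Let $k_1$ be the algebraic closure of $k(t_1)$ and fix a smooth $k_1$-point
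$x\in C_1$. All our bounds come from the following count.
\begin{enumerate}
\item If $K\supset k_1$ has transcendence degree $\leq d$, then some $m-1-d$ of
the sides $C_2,\dots,C_m$ are generic over $K$.
\end{enumerate}
Indeed, a transcendence basis of $K(t_2,\dots,t_m)/K$ chosen among the
coordinates omits at most $d$ of them.
\end{defn}

\begin{defn}\label{tight.defn}
A nonzero subsheaf of a semistable bundle on an integral projective curve is
{\it tight} if it has the same slope $\chi/\rank$ as the bundle. It is then
saturated, hence a subbundle over the smooth locus.

Let $V$ be a reflexive sheaf on $X$, defined over $k$ and semistable on the
sides of $D$. A {\it tight subbundle} $F$ of $V$ on $D$, or on a union of
sides, is a collection of tight subsheaves $F_i\subset V|_{C_i}$ such that
$F_i|_{Z_{ij}}=F_j|_{Z_{ij}}$ inside $V|_{Z_{ij}}$. The $F_i$ have a common
rank. We write $F_x\subset V_x$ for the fiber of $F_1$ at $x$.
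\end{defn}

\begin{prop}\label{ext.prop}
Let $V$ be as in (\ref{tight.defn}) and $F$ a tight subbundle of $V$ on
$C_1+C_2+C_3$. Assume that $F_x$ is defined over an algebraically closed field
$K\supset k_1$ over which $C_2,C_3$ are generic. Then $F_2$ is the restriction
of a saturated subsheaf $\FF\subset V$. In particular, $\FF$ has the rank of
$F$ and the slope of $V$.
\end{prop}

Proof. By Lemma \ref{descent.lem} below, applied to $x\in C_1$, the sheaf $F_1$
is defined over $K$. By the same lemma, applied to $Z_{1i}\subset C_i$, the
sheaf $F_i$ is defined over $K(t_i)$ for $i=2,3$.

Pick $y\in C_2\cap C_3$. The triples consisting of a point of $X$ and two
members of $|H|$ through it form a $\PP^{N-1}\times\PP^{N-1}$-bundle over $X$.
This has dimension $2N$, so $(y,C_2,C_3)$ is its generic point over $K$. Thus
$K(y)$ is the function field of $X_K$, and $K(y,t_2)$ and $K(y,t_3)$ arise from
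it by adjoining disjoint sets of independent variables. The common fiber of
$F_2$ and $F_3$ at $y$ is therefore defined over
$$
K(y,t_2)\cap K(y,t_3)=K(y).
$$
So it is the generic fiber of a saturated subsheaf $\FF\subset V$ defined
over $K$.

The quotient $V/\FF$ is locally free outside finitely many $K$-points, which
$C_2$ avoids. Hence $\FF|_{C_2}$ and $F_2$ are both saturated in $V|_{C_2}$ and
defined over $K(t_2)$. They agree at $y$, which is the generic point of $C_2$
over that field, so they are equal. \qed

\begin{say}[Proof of Theorem \ref{main.thm}]\label{pf.main}
Suppose that $E|_D$ is not stable. By Lemma \ref{gon.lem} below, $E$ has a tight
subbundle $F$ on $D$ of rank $s<r$. Its fiber $F_x$ is a point of a Grassmannian
of dimension $s(r-s)\leq m-3$. It is thus defined over an algebraically closed
field $K\supset k_1$ of transcendence degree $\leq m-3$. By (\ref{gon.defn}.1),
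two of the sides, say $C_2$ and $C_3$, are generic over $K$. Now
(\ref{ext.prop}) contradicts the stability of $E$.

Hence $E|_D$ is stable. Since $E$ is torsion free, its restrictions to the
members of $|mH|$ form a flat family, and openness of stability finishes the
proof. \qed
\end{say}

\begin{lem}\label{descent.lem}
Let $V$ be a semistable bundle on an integral projective curve $C$ and $Z$ a
nonempty finite subscheme of the smooth locus of $C$, all three defined over a
field $K$. If $F\subset V$ is tight and $F|_Z\subset V|_Z$ is defined over $K$,
then so is $F$.
\end{lem}

Proof. The kernel $V'$ of $V\to (V|_Z)/(F|_Z)$ is defined over $K$, hence so is
its maximal destabilizing subsheaf $F'$. Since $F\subset V'\subset V$ and $F$
is tight, $F'$ is tight and contains $F$. On the other hand,
$F'|_Z\subset F|_Z$ gives $\rank F'\leq\rank F$. Thus $F'=F$. \qed

\medskip

The sides of $D$ have equal degrees, so stability on $D$ is measured by $\chi$
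divided by the sum of the ranks on the sides. The next computation is standard;
compare \cite[Prop.1.2]{bigas}.

\begin{lem}\label{gon.lem}
If $E$ is semistable on the sides of $D$ but not stable on $D$, then it has a
tight subbundle on $D$ of rank $<r$.
\end{lem}

Proof. Set $h:=(H^2)$ and $c:=\chi(E|_{C_i})/r$. Given $G\subset E|_D$, let
$F_i\subset E|_{C_i}$ be the saturation of its image and $s_i:=\rank F_i$. Then
$G$ has finite colength in the kernel of the difference map
$$
\textstyle\bigoplus_i F_i\to
\bigoplus_{i<j}\bigl(F_i|_{Z_{ij}}+F_j|_{Z_{ij}}\bigr),
$$
which is onto since the $Z_{ij}$ are disjoint. The $(i,j)$ summand has length
at least $\frac h2(s_i+s_j)$, with equality only if
$F_i|_{Z_{ij}}=F_j|_{Z_{ij}}$. Therefore
$$
\textstyle\chi(G)\leq \sum_i\chi(F_i)-\frac h2\sum_{i<j}(s_i+s_j)
\leq \bigl(c-\frac h2(m-1)\bigr)\sum_i s_i.
$$
Both are equalities for $G=E|_D$, hence also for a destabilizing
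$0\neq G\subsetneq E|_D$. For such a $G$, the $F_i$ form a tight subbundle and
$G$ is the whole kernel. As $G\neq E|_D$, the rank is less than $r$. \qed

\begin{rem}\label{bertini.rem}
We did not need the sides to be smooth or transversal, which can fail in
characteristic $p$. We only needed them to be integral. The general member of
$|H|$ is irreducible by Bertini's theorem, and it is reduced unless all ratios
of sections are $p$th powers. That does not happen if $|H|$ is complete, for
then the $p$th root of a ratio is again a ratio and we could extract roots
forever. Finally, by openness, the assumption on $E$ passes from $|H|$ to the
complete linear system containing it.
\end{rem}

This completes the proof of Theorem \ref{main.thm}. For the linear bound we fix
only a line in $F_x$ and look at the subbundle that it generates, as in Norton's
irreducibility test for modules. (A related linear bound for generators of
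matrix algebras is in \cite{blu-fir}; we do not use it.)

\begin{say}[Proof of Theorem \ref{linear.thm}]
On one side, the sum and the intersection of two tight subsheaves are tight or
zero, by additivity of $\chi$ and of the rank. Both are thus subbundles over the
smooth locus, so intersection commutes with restriction to $x$ and to the
$Z_{ij}$. Hence the tight subbundles whose fiber at $x$ contains a given line
are closed under intersection.

As in (\ref{pf.main}), we have to rule out a tight subbundle $F$ of $E$ on $D$
of rank $s<r$. Take a subspace $U\subset E_x$ of dimension $r-s+1$, defined over
$k_1$, and a line $\ell\subset U\cap F_x$. This line is defined over an
algebraically closed field $K\supset k_1$ of transcendence degree $\leq r-s$.
Since $m-1-(r-s)\geq s+1$, by (\ref{gon.defn}.1) we may assume that
$C_2,\dots,C_{s+2}$ are generic over $K$.

For $I\subset\{2,\dots,s+2\}$, consider the smallest tight subbundle on
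$C_1+\sum_{i\in I}C_i$ whose fiber at $x$ contains $\ell$, and let $W_I$ be that
fiber. Then
$$
\ell\subset W_J\subset W_I\subset F_x\quad\mbox{for}\quad J\subset I.
$$
Let $K_I$ be the algebraic closure of $K(t_i:i\in I)$. The subspace $W_I$ is
invariant under $\operatorname{Aut}(\Omega/K_I)$, hence defined over $K_I$.
Every permutation of $t_2,\dots,t_{s+2}$ extends to an automorphism of
$\Omega/K$, so $\dim W_I$ depends only on $|I|$.

As $|I|$ runs from $1$ to $s+1$, this dimension is nondecreasing and stays
between $1$ and $s$. So there is an $I$ with $|I|\geq 2$ such that
$W_I=W_{I\setminus\{i\}}$ for every $i\in I$. Then $W_I$ is defined over
$\bigcap_{i\in I}K_{I\setminus\{i\}}$, which is $K$ since the $t_i$ are
independent over $K$. Again (\ref{ext.prop}) contradicts the stability of $E$.
\qed
\end{say}

\begin{say}[Proof of Theorem \ref{hol.thm}]
This time we apply (\ref{gon.defn}.1) to the field of definition of a group,
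which we construct following \cite{sim, bal-par}. Consider graded vector bundles
$\bigoplus_{\mu\in{\mathbb Q}}V_\mu$ on $D$, where $V_\mu$ is semistable with
$\deg/\rank=\mu$ on every side, and maps that preserve the grading. These maps
have constant rank on each side, hence on $D$, so we get an abelian category. In
characteristic 0 it is closed under tensor products and duals, and the fiber at
$x$ is an exact faithful tensor functor. By Tannaka duality
\cite[2.11]{del-mil}, it is the category of representations of an affine group
scheme. Let $\Gamma\subset GL(E_x)$ be the image of this group scheme.
Evaluation at $x$ gives
$$
H^0(D,T|_D)\cong T_x^{\Gamma}
$$
for every tensor sheaf $T$ of degree 0. Since $E|_D$ is stable by
(\ref{pf.main}), $\Gamma$ acts irreducibly, so it is reductive.

It is well known that a reductive subgroup has a conjugate defined over $k_1$.
For the identity component $\Gamma^\circ$ this follows from the classification
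of reductive groups and their representations. After conjugating,
$\Gamma/\Gamma^\circ$ is a finite subgroup of the $k_1$-group
$N(\Gamma^\circ)/\Gamma^\circ$. Conjugacy classes of homomorphisms from a finite
group are open in characteristic 0 \cite{weil}, so each contains a $k_1$-point.

The conjugating matrix can be taken in $SL(E_x)$. Thus $\Gamma$, and with it
every $T_x^\Gamma$, is defined over an algebraically closed field $K\supset k_1$
of transcendence degree $\leq r^2-1\leq m-3$. By (\ref{gon.defn}.1) we may
assume that $C_2,C_3$ are generic over $K$.

The space $H^0(D,T|_D)$ is spanned by sections $\sigma$ with $\sigma(x)$ defined
over $K$. Apply (\ref{ext.prop}) to $V=\OO_X\oplus T$ and the tight subbundle
spanned by $(1,\sigma)$. We get a reflexive subsheaf $\FF$ of rank 1 and degree
0. Its projection to $\OO_X$ is nonzero, hence an isomorphism, so $\FF$ is the
graph of some $\tau\in H^0(X,T)$. The section $\tau|_D-\sigma$ has constant rank
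and vanishes on $C_2$, so it is zero. Thus $h^0(D,T|_D)\leq h^0(X,T)$.

By semicontinuity the same inequality holds for general $D_m\in|mH|$. The
restriction map is injective, since $T(-mH)$ is semistable of negative degree on
the general member of $|H|$ and so has no sections. This proves the first
assertion.

For the second, recall from \cite[\S\S 1--2]{bk-hol} that if $E|_{D_m}$ is
stable and $y\in D_m$, then $\hol_y(E|_{D_m})$ is the subgroup of $GL(E_y)$
fixing the values of all sections of all $T|_{D_m}$ of degree 0. It is contained
in $\hol_y(E)$, which fixes the values of all global sections of these $T$.
There are countably many $T$, so on a very general $D_m$ all the sections extend
to $X$ and the two groups agree. \qed
\end{say}

\subsection*{Remarks on Question \ref{main.ques}}{\ }

Both examples below are on $\PP^2$ over $\CC$, with $H$ a line.

A stable bundle of rank 2 with $c_1=0$ is trivial on a general line by the
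Grauert--M\"ulich theorem. As noted in \cite{bk}, it cannot be stable on a smooth
cubic. Hence $m(2)=4$.

Next we show that $m(r)>n$ for $r=\frac12n(n+3)$. In particular, the constant
bound $m\geq 4$ asked about in \cite[Question 4]{bk} fails in high rank.

Let $M$ be the kernel of $H^0(\OO(n))\otimes\OO\to\OO(n)$. It has rank $r$,
degree $-n$ and no sections. It is a familiar fact that the equation of any
curve $D_n$ of degree $n$ gives a nonzero section of $M|_{D_n}$. We modify $M$
to make it semistable on lines. Take a smooth curve $B$ of degree $n$, a line
bundle $L$ of large degree on $B$ and a general map $\varphi:M^*\to L$, which is
onto. Set $E:=(\ker\varphi)^*$. This bundle has degree 0 and contains $M$, so it
is not stable on a general $D_n$.

On a line transversal to $B$ we have $M^*\cong\OO(1)^n\oplus\OO^{r-n}$. The
kernel of $\varphi$ is trivial on this line if, at the $i$th point of $B$ on it,
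$\varphi$ is the projection to the $i$th summand $\OO(1)$. So it is also trivial
there for general $\varphi$.

It remains to see that $E$ is stable. The nonzero saturated subsheaves
$G\subset M^*$ of degree $\geq 0$ form a bounded family \cite[1.7.9]{huy-leh}.
Each $M^*/G$ is globally generated of rank $<r$, so the maps to $L$ that kill
$G$ form a space of dimension $\leq (r-1)h^0(L)$. The space of all maps
$M^*\to L$ has dimension $rh^0(L)-n^2$, so $\varphi$ kills no $G$ when $\deg L$
is large. A saturated destabilizing subsheaf of $\ker\varphi$ has the form
$G\cap\ker\varphi$ with $G\neq M^*$, and its degree is $\deg G-n\geq 0$. Then
$M^*/G$ is torsion free, globally generated and of degree $\leq 0$, hence
trivial. This is impossible, since $M$ has no sections.

\end{document}
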